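\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title{Infinitely many bubbles for biharmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\begin{abstract}
We show that every closed Riemannian manifold whose universal cover is not contractible admits infinitely many conformally inequivalent biharmonic maps from $\Real^4$ with finite energy, both extrinsic and intrinsic Hessian. The method also gives singular stationary biharmonic maps in dimension five and polyharmonic spheres of arbitrarily large energy.
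\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the existence of the bubbles that arise when biharmonic maps blow up in dimension four.

Let $N$ be a closed connected Riemannian manifold, isometrically embedded in $\Real^K$. For a map $u$ from an open set $\Omega\subset\Real^4$ to $N$, set
\begin{equation*}
H(u)=\int_\Omega\abs{\triangle u}^2dx,\qquad E(u)=\int_\Omega\abs{\nabla^u du}^2dx .
\end{equation*}
In the terminology of Liu and Yin \cite{LY}, the critical points of $H$ are the extrinsic biharmonic maps and those of $E$ are the intrinsic Hessian biharmonic maps. We fix one of the two functionals, call it the energy, and call its critical points biharmonic. A \emph{bubble} is a nonconstant biharmonic map $\omega:\Real^4\to N$ with
\begin{equation*}
\int_{\Real^4}\abs{\nabla^2\omega}^2+\abs{\nabla\omega}^4dx<\infty .
\end{equation*}
Bubbles extend smoothly to $S^4=\Real^4\cup\set{\infty}$. The M\"obius group acts on them and preserves their energy.

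The regularity theory of biharmonic maps is due to Chang, Wang and Yang \cite{CWY}, Wang \cite{W04}, Moser \cite{Moser} and others. For sequences with bounded energy, Hornung and Moser \cite{HM}, Wang and Zheng \cite{WZ} and Laurain and Rivi\`ere \cite{LR} proved the energy identity, and Liu and Yin \cite{LY} proved that no neck forms. Thus the bubbles account for all loss of compactness, and one wants to know which targets have bubbles and how many.

For harmonic maps, Sacks and Uhlenbeck \cite{SU} found a harmonic $2$-sphere in every closed manifold whose universal cover is not contractible. Composing it with rational functions gives infinitely many more. Eells and Lemaire \cite[Problem (8.8)]{EL} asked for an existence theory for higher order energies in their critical dimension. In dimension four, Liouville's theorem leaves no conformal branched covers, so one bubble does not produce others.

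The known results are as follows. Minimizers exist in every homotopy class when $\pi_4(N)=0$, by Wang \cite{W07} and He, Jiang and Lin \cite{HJL}, but on $S^4$ these are constant. When $\pi_4(N)\neq0$, the analysis of minimizing sequences by Gastel and Nerf \cite{GN} produces bubbles. Angelsberg \cite{An} and Cooper \cite{Co} studied bubbles in the round $S^4$. Recently, Lin, Ramirez-Luna and Tastan \cite{LRT} began a min-max theory whose aim is to realize widths by bubbles in round spheres. We know of no earlier result that gives bubbles of unbounded energy in a general target.

Our main result gives them under the hypothesis of Sacks and Uhlenbeck. We identify $\Real^4$ with $\Cx^2$.

\begin{thm}\label{thm:main}
Suppose that the universal cover of $N$ is not contractible. There are constants $k_0$ and $C$ such that for every integer $k\geq k_0$ there is a bubble $\omega_k:\Real^4\to N$ with the following properties.

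(a) $\omega_k(e^{i\theta}z_1,e^{ik\theta}z_2)=\omega_k(z_1,z_2)$ for all $\theta$.

(b) The energy of $\omega_k$ lies between $k/C$ and $Ck$.

(c) If $k\neq k'$, then $\omega_{k'}$ is not of the form $\phi\circ\omega_k\circ\psi$ with $\psi$ a M\"obius transformation and $\phi$ an isometry of $N$.

In particular, the number of inequivalent bubbles with energy at most $\Lambda$ grows at least linearly in $\Lambda$.
\end{thm}

No symmetry, curvature or genericity assumption is made on $N$ or on its embedding. The theorem applies, for example, to every metric on $S^n$, $n\geq2$.

\begin{rem}
The hypothesis cannot be dropped. If $N=(S^1)^n\subset\Cx^n$, a bubble has the form $(e^{i\phi_1},\dots,e^{i\phi_n})$, and both energies are convex functionals of $\phi$. Hence there are no bubbles.
\end{rem}

\begin{rem}
The third energy considered in \cite{LY}, namely $\int\abs{\tau(u)}^2$, does not control the $W^{2,2}$ norm. Our proof does not apply to it.
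\end{rem}

We record two further results. Compactness theorems in higher dimensions, such as those of Scheven \cite{Sch}, assume that $N$ has no bubbles. By Theorem \ref{thm:main}, this forces $N$ to be aspherical. Every other target admits singular stationary maps.

\begin{thm}\label{thm:five}
Suppose that the universal cover of $N$ is not contractible. For every $\Lambda>0$ there is a stationary extrinsic biharmonic map $u\in W^{2,2}_{loc}(\Real^5,N)$ which is homogeneous of degree zero, is singular exactly at the origin, and satisfies $\int_{B_1}\abs{\triangle u}^2dx\geq\Lambda$.
\end{thm}

The construction also works for extrinsic $m$-polyharmonic maps, the critical points of $\int\abs{\nabla^mu}^2$.

\begin{thm}\label{thm:poly}
Let $m\geq2$ and suppose that $\pi_j(N)\neq0$ for some $j>m$. For every large $k$ there is an extrinsic $m$-polyharmonic map $\Real^{2m}\to N$, smooth on $S^{2m}$, whose energy lies between $k/C$ and $Ck$.
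\end{thm}

By a theorem of Serre, the hypothesis holds for all $m$ if $\dim N>0$ and $\pi_1(N)$ is finite.

Let us describe the proof. Symmetry has long been used to restore compactness in conformally invariant problems; see Ding \cite{Ding} for the Yamabe equation and Sibner, Sibner and Uhlenbeck \cite{SSU} for Yang--Mills fields. Ding's groups have an interval as orbit space, so for maps they leave no topology to work with. The circle action in (a) has the orbit space $S^3$, but it has two fixed points, at which a min-max sequence may split into a long chain of bubbles. The difficulty is to show that a single member of the chain has large energy.

The first step is to replace $\Real^4$ by maps that are periodic under a dilation, for which the Palais--Smale condition holds. This follows Rabinowitz's construction of homoclinic orbits from periodic ones \cite{Rab}. The second and main step uses the large weight $k$. We show that an invariant solution which varies slowly at the scale $1/k$ is invariant under a two-dimensional torus, and is strictly stable in the directions that break this larger symmetry. The torus has a contractible orbit space on $S^3$, so such solutions cannot account for the topology of the problem, however many of them there are. Hence some solution varies at the scale $1/k$. This is a pointwise property, and it survives when the period tends to infinity.

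Section \ref{sec:pre} collects known results. Section \ref{sec:inv} contains the estimates for invariant maps and Section \ref{sec:stab} the stability lemma. Periodic solutions are constructed in Section \ref{sec:per}, and Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. The last two sections prove Theorems \ref{thm:five} and \ref{thm:poly}.

\section{Preliminaries}\label{sec:pre}

Let $\Pi$ be the nearest point projection onto $N$, let $P(y)$ be the orthogonal projection onto $T_yN$, and let $B$ be the second fundamental form, so that
\begin{equation}\label{eqn:normal}
(I-P(u))\partial_{ab}u=B(u)(\partial_au,\partial_bu).
\end{equation}
Put $S_{ab}=\partial_{ab}u$ in the extrinsic case and $S_{ab}=P(u)\partial_{ab}u$ in the intrinsic case, and define
\begin{equation*}
e(u)=\sum_{a,b}\abs{S_{ab}}^2,\qquad \cE(u,U)=\int_Ue(u)\,dx .
\end{equation*}
Since $\abs{\nabla^2u}^2-\abs{\triangle u}^2$ is a divergence, the critical points of $\cE$ are the biharmonic maps. For a map that is smooth on $S^4$, $\cE(u,\Real^4)$ is its energy. By (\ref{eqn:normal}),
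\begin{equation*}
e(u)=\abs{\nabla^2u}^2-Q(u,\nabla u),
\end{equation*}
where $Q$ is smooth in $u$ and is a homogeneous quartic polynomial in $\nabla u$. In the extrinsic case $Q=0$. As $\partial_bu$ is tangent to $N$, we have in both cases
\begin{equation}\label{eqn:kato}
\abs{\nabla\abs{\nabla u}}^2\leq e(u)\leq\abs{\nabla^2u}^2\leq e(u)+C\abs{\nabla u}^4 .
\end{equation}
In any dimension, the derivative of $\cE$ along $u\circ(\mathrm{id}+sV)$, for a compactly supported vector field $V$, is
\begin{equation}\label{eqn:domain}
\delta u(V)=\int -e(u)\,\mathrm{div}V+4\,\partial_aV^c\,S_{ab}\cdot S_{cb}+2\,\partial_{ab}V^c\,S_{ab}\cdot\partial_cu\;dx .
\end{equation}
It vanishes for smooth biharmonic maps. A weakly biharmonic map for which it vanishes is called stationary.

We use three known theorems, in which $B_1\subset\Real^4$.

\begin{thm}[regularity, \cite{W04,Moser}]\label{thm:smooth}
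A weakly biharmonic map in $W^{2,2}(B_1,N)$ is smooth.
\end{thm}

\begin{thm}[$\varepsilon$-regularity, {\cite[Theorem 2.1]{LY}}]\label{thm:eps}
There is $\varepsilon_0>0$ such that a smooth biharmonic map with $\int_{B_1}\abs{\nabla^2u}^2+\abs{\nabla u}^4\leq\varepsilon_0$ satisfies, for all $l\geq1$,
\begin{equation*}
\sup_{B_{1/4}}\abs{\nabla^lu}\leq C_l\left(\norm{\nabla^2u}_{L^2(B_1)}+\norm{\nabla u}_{L^4(B_1)}\right).
\end{equation*}
\end{thm}

The estimate in \cite{LY} is stated in $W^{4,p}$. The higher derivatives follow from Schauder theory.

\begin{thm}[removable singularity, {\cite[Theorem 2.2]{LY}}]\label{thm:remove}
A smooth biharmonic map on $B_1\setminus\set0$ with $\int_{B_1}\abs{\nabla^2u}^2+\abs{\nabla u}^4<\infty$ extends smoothly to $B_1$.
\end{thm}

For a M\"obius transformation $\psi$ of $\Real^4$ we have $\triangle^2(u\circ\psi)=\abs{\det d\psi}(\triangle^2u)\circ\psi$, and the integral of $Q$ is conformally invariant. Hence $u\circ\psi$ is biharmonic whenever $u$ is. For a bubble $\omega$, Hardy's inequality gives $\abs{\nabla\omega}/\abs x\in L^2$. So Theorem \ref{thm:remove} applies to $\omega(x/\abs x^2)$, and $\omega$ is smooth on $S^4$.

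The topological hypothesis enters in the following form.

\begin{lem}\label{lem:top}
If the universal cover $\tilde N$ is not contractible, then $\pi_j(N)\neq0$ for some $j\geq3$.
\end{lem}

\begin{proof}
Otherwise $\tilde N$ is a $K(\pi,2)$ with $\pi\neq0$. McGibbon and Neisendorfer \cite{MN} proved that a simply connected space whose reduced mod $p$ homology is nonzero, and vanishes in large degrees, has infinitely many nonzero homotopy groups. So $\tilde N$ is mod $p$ acyclic for every prime $p$, and $\pi=H_2(\tilde N)$ is a rational vector space. Then $K(\mathbb Q,2)$ is a homotopy retract of $\tilde N$. This is impossible, since $K(\mathbb Q,2)$ has homology in every even degree.
\end{proof}

\section{invariant maps}\label{sec:inv}

Let $k\geq8$. We denote by $G_k$ the circle group of maps $(z_1,z_2)\mapsto(e^{i\theta}z_1,e^{ik\theta}z_2)$, and \emph{invariant} always means $G_k$-invariant. Set
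\begin{equation*}
R_\theta(z_1,z_2)=(e^{i\theta}z_1,z_2).
\end{equation*}
Note that $R_{2\pi/k}\in G_k$, and that $G_k$ and the $R_\theta$ generate the diagonal torus $\mathbb T\subset U(2)$. Unless we say otherwise, constants depend only on $N\subset\Real^K$.

\subsection{local estimates}
Let $A=\set{1/2<\abs x<2}$ and define the scale invariant quantity
\begin{equation*}
\cN(u,U)=\int_Ue(u)+\frac{\abs{\nabla u}^2}{\abs x^2}\,dx .
\end{equation*}

\begin{lem}\label{lem:slice}
Let $\abs{x_0}=1$ and $0<\rho\leq1/8$.

(a) If $h\geq0$ is invariant, then $\int_{B_\rho(x_0)}h\leq C\rho\int_Ah$.

(b) If $f\in W^{1,2}(A)$ is invariant, then $\norm f_{L^6(A)}\leq C\norm f_{W^{1,2}(A)}$.

(c) For fixed $k$, the space of invariant functions in $W^{2,2}(A)$ embeds compactly into $C^0(\bar A)$ and into $W^{1,4}(A)$.
\end{lem}

\begin{proof}
For $a=1,2$, the group $G_k$ contains elements that rotate $z_a$ by any prescribed angle. One coordinate of $x_0$ has modulus at least $1/\sqrt2$. So $B_\rho(x_0)$ has $\lfloor1/\rho\rfloor$ disjoint images in $A$, which proves (a).

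The sets $U_a=A\cap\set{\abs{z_a}>1/4}$ cover $A$. The slices $U_a\cap\set{\arg z_a=s}$ are copies of a fixed Lipschitz domain in $\Real^3$, and $G_k$ permutes them transitively by isometries. Hence the integral of a nonnegative invariant function over $U_a$ is comparable to its integral over one slice, with absolute constants. The Sobolev inequality in dimension three now gives (b). The compact embedding $W^{2,2}\subset C^0$ on a slice gives the first part of (c). The second part follows from Rellich's theorem and from (b) applied to the norm of the gradient.
\end{proof}

\begin{lem}\label{lem:est}
Let $u\in W^{2,2}(A,N)$ be invariant and write $\cN=\cN(u,A)$. For $x_0$ and $\rho$ as above,
\begin{equation}\label{eqn:morrey}
\int_A\abs{\nabla u}^6\leq C\cN^3,\qquad \int_{B_\rho(x_0)}e(u)\leq C\rho\,\cN,\qquad\int_{B_\rho(x_0)}\abs{\nabla u}^6\leq C\rho\,\cN^3 .
\end{equation}
There is $\varepsilon_1>0$ such that, if $u$ is biharmonic and $\rho\,\cN\leq\varepsilon_1$, then
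\begin{equation}\label{eqn:point}
\rho^l\abs{\nabla^lu(x_0)}\leq C_l(\rho\,\cN)^{1/2}\qquad\mbox{for all } l\geq1 .
\end{equation}
\end{lem}

\begin{proof}
The first inequality follows from (\ref{eqn:kato}) and Lemma \ref{lem:slice}(b) with $f=\abs{\nabla u}$. The other two follow from Lemma \ref{lem:slice}(a). By H\"older's inequality,
\begin{equation*}
\int_{B_\rho(x_0)}\abs{\nabla u}^4\leq C(\rho\,\cN^3)^{2/3}\rho^{4/3}=C(\rho\,\cN)^2 .
\end{equation*}
If $\rho\,\cN\leq1$, then (\ref{eqn:kato}) also gives $\int_{B_\rho(x_0)}\abs{\nabla^2u}^2\leq C\rho\,\cN$. Now apply Theorem \ref{thm:eps} on $B_\rho(x_0)$.
\end{proof}

\subsection{the periodic problem}
Let $L\geq2$. A map on $\Real^4\setminus\set0$ is called \emph{$L$-periodic} if $u(e^Lx)=u(x)$. A fundamental domain is
\begin{equation*}
D_L=\set{e^{-L/2}\leq\abs x<e^{L/2}} .
\end{equation*}

\begin{lem}\label{lem:hardy}
If $u\in W^{2,2}_{loc}(\Real^4\setminus\set0,N)$ is $L$-periodic, then $\cN(u,D_L)\leq2\cE(u,D_L)$. If instead $\cN(u,\Real^4)<\infty$, then $\cN(u,\Real^4)\leq2\cE(u,\Real^4)$.
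\end{lem}

\begin{proof}
Put $t=\log\abs x$ and $g=\abs x\abs{\nabla u}$, and let $d\sigma$ be the volume element of $S^3$. By (\ref{eqn:kato}),
\begin{equation*}
\int e(u)\,dx\geq\int(\partial_tg-g)^2\,dt\,d\sigma=\int(\partial_tg)^2+g^2\,dt\,d\sigma\geq\int\frac{\abs{\nabla u}^2}{\abs x^2}\,dx .
\end{equation*}
The mixed term integrates to zero, because $g$ is either periodic in $t$ or square integrable together with $\partial_tg$.
\end{proof}

Fix $k$ and $L$. Let $\cH$ be the Hilbert space of invariant $L$-periodic maps $v\in W^{2,2}_{loc}(\Real^4\setminus\set0,\Real^K)$, with
\begin{equation*}
\norm v^2=\int_{D_L}\abs{\nabla^2v}^2+\frac{\abs{\nabla v}^2}{\abs x^2}+\frac{\abs v^2}{\abs x^4}\,dx .
\end{equation*}
By Lemma \ref{lem:slice}(c), $\cH$ embeds compactly into $C^0(\bar D_L)$ and $W^{1,4}(D_L)$. Consequently, composition with a smooth function is a smooth operator on $\cH$. The set
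\begin{equation*}
X=\set{u\in\cH:\ u(x)\in N\mbox{ for all }x}
\end{equation*}
is therefore a closed smooth submanifold of $\cH$. Its tangent space $T_uX$ consists of the $v\in\cH$ with $P(u)v=v$. The function $\cE(u)=\cE(u,D_L)$ is smooth on $X$.

\begin{lem}\label{lem:ps}
The function $\cE$ satisfies the Palais--Smale condition on $X$. Its critical points are smooth biharmonic maps on $\Real^4\setminus\set0$.
\end{lem}

\begin{proof}
Suppose that $\cE(u_i)$ is bounded and $d\cE(u_i)\to0$. By Lemma \ref{lem:hardy}, (\ref{eqn:morrey}) and (\ref{eqn:kato}), the sequence is bounded in $\cH$. After passing to a subsequence, $u_i\to u$ weakly in $\cH$, uniformly, and strongly in $W^{1,4}$.

The vectors $v_i=P(u_i)(u_i-u)\in T_{u_i}X$ are bounded in $\cH$ and tend to zero uniformly and in $W^{1,4}$. So the contribution of $Q$ to $d\cE(u_i)v_i$ tends to zero. By the product rule and (\ref{eqn:normal}), both
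\begin{equation*}
\nabla^2v_i-P(u_i)\nabla^2(u_i-u)\qquad\mbox{and}\qquad(I-P(u_i))\nabla^2(u_i-u)
\end{equation*}
tend to zero in $L^2(D_L)$. Hence $d\cE(u_i)v_i\to0$ means that $\int_{D_L}\nabla^2u_i\cdot\nabla^2(u_i-u)\to0$, and $u_i\to u$ in $\cH$.

Let $u$ be a critical point and $\varphi\in C_c^\infty(\Real^4\setminus\set0,\Real^K)$. Let $\varphi^*\in\cH$ be obtained by averaging $\varphi$ over $G_k$ and summing over the dilations by $e^{nL}$, $n\in\mathbb Z$. Since $u$ has these symmetries, the first variation of the energy along $\Pi(u+s\varphi)$ equals $d\cE(u)(P(u)\varphi^*)=0$. This is the principle of symmetric criticality \cite{Palais}. Thus $u$ is weakly biharmonic, and Theorem \ref{thm:smooth} applies.
\end{proof}

\section{stability of slowly varying maps}\label{sec:stab}

The rotations $R_\theta$ act on $\cH$ by isometries and preserve $X$ and $\cE$. Define
\begin{equation*}
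\bar v=\frac1{2\pi}\int_0^{2\pi}v\circ R_\theta\,d\theta,\qquad Y=\set{u\in X:\ u\circ R_\theta=u\mbox{ for all }\theta}.
\end{equation*}
So $Y$ is the set of $\mathbb T$-invariant maps in $X$. For a smooth map, we measure its variation at the scale $1/k$ by
\begin{equation*}
\mu_k(u)=\sup_{x\neq0}\left(\frac{\abs x\abs{\nabla u}}{k}+\frac{\abs x^2\abs{\nabla^2u}}{k^2}\right).
\end{equation*}
In this section, integrals are over $D_L$ and $\kappa(x)=k/\abs x$.

\begin{lem}\label{lem:wirt}
If $v\in\cH$ and $\bar v=0$, then
\begin{equation*}
\int\kappa^4\abs v^2\leq\int\kappa^2\abs{\nabla v}^2\leq4\int\abs{\nabla^2v}^2 .
\end{equation*}
\end{lem}

\begin{proof}
Let $Z$ be the linear vector field that generates $R_\theta$. Then
\begin{equation*}
\abs{Zv}\leq\abs x\abs{\nabla v},\qquad\abs{\nabla(Zv)}\leq\abs x\abs{\nabla^2v}+\abs{\nabla v}.
\end{equation*}
The curve $\theta\mapsto v\circ R_\theta$ has period $2\pi/k$ and mean zero. Wirtinger's inequality therefore gives $k\norm v_*\leq\norm{Zv}_*$ for each of the rotation invariant seminorms $\norm v_*=\norm{v/\abs x^2}_{L^2}$ and $\norm v_*=\norm{\nabla v/\abs x}_{L^2}$. The first choice yields the first inequality. The second yields $(k-1)\norm{\nabla v/\abs x}_{L^2}\leq\norm{\nabla^2v}_{L^2}$.
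\end{proof}

\begin{lem}\label{lem:stable}
There is $\eta_0>0$, independent of $k$ and $L$, with the following property. If $u\in X$ is a critical point with $\mu_k(u)\leq\eta_0$, then $u\in Y$, and
\begin{equation}\label{eqn:hess}
d^2\cE(u)(v,v)\geq\tfrac12\norm v^2\qquad\mbox{for all }v\in T_uX\mbox{ with }\bar v=0 .
\end{equation}
\end{lem}

\begin{proof}
At a critical point, the Hessian may be computed along any curve. We use $u_s=\Pi(u+sv)$, whose acceleration at $s=0$ is $b=D^2\Pi(u)(v,v)$. This gives
\begin{equation*}
d^2\cE(u)(v,v)=2\int\abs{\nabla^2v}^2+2\int\nabla^2u\cdot\nabla^2b-\int\frac{d^2}{ds^2}\Big|_{s=0}Q(u_s,\nabla u_s).
\end{equation*}
Here
\begin{equation*}
\abs{\nabla^2b}\leq C\left(\abs v\abs{\nabla^2v}+\abs{\nabla v}^2+(\abs{\nabla^2u}+\abs{\nabla u}^2)\abs v^2\right),
\end{equation*}
and the last integrand is bounded by $C(\abs{\nabla u}^2\abs{\nabla v}^2+\abs{\nabla u}^4\abs v^2)$. We have $\abs{\nabla u}\leq\eta_0\kappa$ and $\abs{\nabla^2u}\leq\eta_0\kappa^2$. So for $\eta_0\leq1$,
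\begin{equation*}
d^2\cE(u)(v,v)\geq2\int\abs{\nabla^2v}^2-C\eta_0\int\abs{\nabla^2v}^2+\kappa^2\abs{\nabla v}^2+\kappa^4\abs v^2 .
\end{equation*}
If $\bar v=0$ and $\eta_0$ is small, Lemma \ref{lem:wirt} shows that this is at least $\int\abs{\nabla^2v}^2\geq\frac12\norm v^2$. This proves (\ref{eqn:hess}).

Since $u$ is smooth, $\theta\mapsto u\circ R_\theta$ is a smooth curve in $X$, and $\cE$ is constant on it. Its velocity $v=Zu$ therefore satisfies $d^2\cE(u)(v,v)=0$. Moreover $\bar v=0$. By (\ref{eqn:hess}), $Zu=0$, that is, $u\in Y$.
\end{proof}

Near such critical points, we can retract onto $Y$ without increasing the energy.

\begin{lem}\label{lem:retract}
Let $\mathcal K\subset X$ be a set of critical points with $\mu_k\leq\eta_0$. There are an open set $U\supset\mathcal K$ and a continuous family of maps $h_s:U\to X$, $0\leq s\leq1$, such that
\begin{equation*}
h_1(u)=u,\qquad h_0(u)\in Y,\qquad\cE(h_s(u))\leq\cE(u),
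\end{equation*}
and $h_s(u)=u$ whenever $u\in U\cap Y$.
\end{lem}

\begin{proof}
For $y\in N$, let $\Psi(y,\cdot)$ be the local inverse of the chart $q\mapsto P(y)(q-y)$ of $N$ at $y$. Extend it to small $v\in\Real^K$ by $\Psi(y,v)=\Psi(y,P(y)v)$. For $u\in X$ close to $Y$, set
\begin{equation*}
y=\Pi(\bar u)\in Y,\qquad v=P(y)(u-y),\qquad h_s(u)=\Psi(y,sv).
\end{equation*}
All properties except the energy inequality are clear. Note that $\bar v=P(y)(\bar u-y)=0$.

The function $F(y,v)=\cE(\Psi(y,v))$ is smooth near $X\times\set0$ in $X\times\cH$. Put $\varphi(s)=F(y,sv)$. Since $y\in Y$, the number $d\cE(y)(v\circ R_\theta)$ does not depend on $\theta$. Hence $\varphi'(0)=d\cE(y)\bar v=0$.

Now let $u$ tend to some $u_0\in\mathcal K$, which lies in $Y$ by Lemma \ref{lem:stable}. Then $y\to u_0$ and $v\to0$ in $\cH$. By the continuity of the second derivative of $F$, uniformly in $s\in[0,1]$,
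\begin{equation*}
\varphi''(s)=d^2\cE(u_0)\big(P(u_0)v,P(u_0)v\big)+o(1)\norm v^2 .
\end{equation*}
The vector $P(u_0)v$ has mean zero because $u_0\in Y$, and
\begin{equation*}
\norm{P(u_0)v-v}=\norm{(P(u_0)-P(y))v}=o(1)\norm v .
\end{equation*}
So (\ref{eqn:hess}) gives $\varphi''\geq0$ for all $u$ in a neighborhood of $u_0$. For these $u$, $\varphi$ is nondecreasing. Let $U$ be the union of these neighborhoods.
\end{proof}

\section{periodic biharmonic maps}\label{sec:per}

By Lemma \ref{lem:top}, there are $j\geq3$ and a smooth map $f:\Real^j\to N$, equal to a point $y_0$ outside the unit ball, which represents a nonzero element of $\pi_j(N)$. We fix $f$, and constants may now depend on it. Write $\Real^j=\Real^d\times\Real\times\Cx$ with $d=j-3$. Let $\Sigma=\Real^d\cup\set\infty=S^d$ if $d\geq1$, and let $\Sigma$ be a point if $d=0$.

\begin{lem}\label{lem:family}
There is $C_0$, independent of $k$ and $L$, and a continuous map $\gamma:\Sigma\to X$ with $\cE\circ\gamma\leq C_0k$ which is not homotopic in $X$ to a map into $Y$.
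\end{lem}

\begin{proof}
Set
\begin{equation*}
t=\log\abs x,\qquad w=\frac{z_2}{\abs{z_1}}\left(\frac{\bar z_1}{\abs{z_1}}\right)^k\in\Cx\cup\set\infty=S^2 .
\end{equation*}
The pair $(t\bmod L,w)$ identifies the quotient of $\Real^4\setminus\set0$ by $G_k$ and the dilation with $S^1\times S^2$. Indeed, each orbit with $z_1\neq0$ contains exactly one point with $z_1>0$, and each circle in $\set{z_1=0}$ centered at the origin is a single orbit. The maps in $Y$ depend only on $t$ and $\abs w$.

For $\xi\in\Real^d$ and $x\in D_L$, define
\begin{equation*}
\gamma(\xi)(x)=f(\xi,kt,kw),
\end{equation*}
with the value $y_0$ if $w=\infty$ or $\xi=\infty$, and extend periodically. This map equals $y_0$ outside the set $\set{\abs t\leq1/k,\ \abs{z_2}\leq\abs{z_1}/k}$, whose volume is at most $Ck^{-3}$. On that set, $\abs{\nabla w}\leq C$ and $\abs{\nabla^2w}\leq Ck$, so $\abs{\nabla^2\gamma(\xi)}\leq Ck^2$. This proves the energy bound.

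Since $X$ embeds into $C^0$, a map $\Sigma\to X$ defines a continuous map $\Sigma\times S^1\times S^2\to N$, and the same is true for homotopies. Let $\Gamma$ be the map defined by $\gamma$. Suppose that $\gamma$ can be deformed into $Y$. Contracting the interval $0\leq\abs w\leq\infty$ to its endpoint $\infty$, we deform $\Gamma$ to a map that does not depend on $w$. Restricting the homotopy to $w=\infty$, where $\Gamma\equiv y_0$, we see that this map is null-homotopic. Hence $\Gamma$ is null-homotopic.

On the other hand, for any space $W$, the evaluation fibration $\mathrm{Map}(S^n,W)\to W$ has a section given by the constant maps. So a nontrivial element of $\pi_l(\Omega^nW)$ remains nontrivial in $\pi_l(\mathrm{Map}(S^n,W))$. Apply this to $[f]\in\pi_{d+1}(\Omega^2N)$, and then once more with $W=\mathrm{Map}(S^2,N)$, $n=1$ and $l=d$. It follows that $\Gamma$ is not null-homotopic, a contradiction.
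\end{proof}

\begin{thm}\label{thm:periodic}
For all $k\geq8$ and $L\geq2$, there is a smooth invariant $L$-periodic biharmonic map $u$ with
\begin{equation*}
\cE(u,D_L)\leq C_0k\qquad\mbox{and}\qquad\mu_k(u)>\eta_0 .
\end{equation*}
\end{thm}

\begin{proof}
Suppose that every critical point in $X$ with $\cE\leq C_0k$ has $\mu_k\leq\eta_0$. Define
\begin{equation*}
c=\inf\set{b\in\Real:\ \gamma\mbox{ is homotopic to a map into }Y\cup\set{\cE\leq b}} .
\end{equation*}
By Lemma \ref{lem:family} and $\cE\geq0$, we have $0\leq c\leq C_0k$. The set $\mathcal K$ of critical points at level $c$ is compact, possibly empty, and Lemma \ref{lem:retract} applies to it. Let $\mathcal K_\delta$ be its $\delta$-neighborhood in $X$ with respect to the norm of $\cH$. Choose $\delta>0$ with $\mathcal K_{4\delta}\subset U$.

Let $\Phi_s$ be the negative gradient flow of $\cE$. It exists for all $s\geq0$, because $X$ is complete and $\cE\geq0$. It commutes with the $R_\theta$, so it preserves $Y$. By the Palais--Smale condition, there is $\nu>0$ such that $\norm{\mathrm{grad}\,\cE}\geq\nu$ on $\set{\abs{\cE-c}\leq\nu}\setminus\mathcal K_\delta$. Choose $\varepsilon>0$ with $2\varepsilon<\min\set{\nu,\nu^2,\delta^2}$.

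If $\cE(u)\leq c+\varepsilon$ and $\cE(\Phi_1u)>c-\varepsilon$, then
\begin{equation*}
\int_0^1\norm{\mathrm{grad}\,\cE(\Phi_su)}^2ds<2\varepsilon .
\end{equation*}
So the trajectory meets $\mathcal K_\delta$ and has length less than $\delta$. It follows that $\Phi_1$ maps $Y\cup\set{\cE\leq c+\varepsilon}$ into
\begin{equation}\label{eqn:union}
Y\cup\set{\cE\leq c-\varepsilon}\cup\mathcal K_{2\delta}.
\end{equation}

Let $\chi:X\to[0,1]$ be continuous, equal to $1$ on $\mathcal K_{2\delta}$ and equal to $0$ outside $\mathcal K_{3\delta}$. The map $u\mapsto h_{1-\chi(u)}(u)$, extended by the identity outside $U$, is homotopic to the identity. It fixes $Y$, does not increase $\cE$, and sends $\mathcal K_{2\delta}$ into $Y$. Hence it maps the set (\ref{eqn:union}) into $Y\cup\set{\cE\leq c-\varepsilon}$. This contradicts the definition of $c$.
\end{proof}

\section{proof of the main theorem}\label{sec:proof}

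\subsection{construction of the bubbles}
Fix $k\geq8$ and let $u_L$ be given by Theorem \ref{thm:periodic}. After a dilation, we may assume that the supremum defining $\mu_k(u_L)$ is attained on the unit sphere. By Lemma \ref{lem:hardy}, $\cN(u_L,D_L)\leq2C_0k$. Every dilate of $A$ lies in a fundamental domain. So we may apply (\ref{eqn:point}) to all dilates of $u_L$, with $\rho$ a small fixed multiple of $1/k$, and obtain
\begin{equation}\label{eqn:bounds}
\abs x^l\abs{\nabla^lu_L(x)}\leq C_lk^l\qquad\mbox{for all }x\neq0\mbox{ and }l\geq1 .
\end{equation}

Let $L\to\infty$. A subsequence converges smoothly on compact subsets of $\Real^4\setminus\set0$ to an invariant biharmonic map $\omega_k$. This map satisfies (\ref{eqn:bounds}), and by Fatou's lemma,
\begin{equation}\label{eqn:upper}
\cE(\omega_k,\Real^4)\leq C_0k,\qquad\cN(\omega_k,\Real^4)\leq2C_0k .
\end{equation}
Moreover, there is a point $x_k$ with $\abs{x_k}=1$ and
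\begin{equation}\label{eqn:large}
k^{-1}\abs{\nabla\omega_k(x_k)}+k^{-2}\abs{\nabla^2\omega_k(x_k)}\geq\eta_0 .
\end{equation}
By (\ref{eqn:bounds}), $\abs{\nabla\omega_k}^4\leq Ck^2\abs{\nabla\omega_k}^2/\abs x^2$. Together with (\ref{eqn:upper}) and (\ref{eqn:kato}), this shows that $\abs{\nabla^2\omega_k}^2+\abs{\nabla\omega_k}^4$ is integrable on $\Real^4$. By Theorem \ref{thm:remove}, $\omega_k$ is a bubble.

It remains to bound its energy from below. Either $\cN(\omega_k,A)>\varepsilon_1k$, or (\ref{eqn:point}) applies with $\rho=1/k$. In the second case, (\ref{eqn:large}) gives $\eta_0\leq C(\cN(\omega_k,A)/k)^{1/2}$. In both cases $\cN(\omega_k,A)\geq k/C$, so Lemma \ref{lem:hardy} gives $\cE(\omega_k,\Real^4)\geq k/C$. This proves (a) and (b).

\subsection{the bubbles are inequivalent}
We first show that $\omega_k$ does not have the larger symmetry.

\begin{lem}\label{lem:notorus}
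For large $k$, the map $\omega_k$ is not $\mathbb T$-invariant.
\end{lem}

\begin{proof}
Suppose that it is $\mathbb T$-invariant for infinitely many $k$, and set $v_k(y)=\omega_k(x_k+y/k)$. By (\ref{eqn:bounds}) and (\ref{eqn:large}), after passing to a subsequence, $x_k\to x_\infty$ and $v_k$ converges smoothly on compact sets to a nonconstant biharmonic map $v:\Real^4\to N$. The rotations $x\mapsto e^{i\theta}x$ belong to $\mathbb T$, so $d\omega_k(x)(ix)=0$. Hence $v$ is constant in the direction $ix_\infty$.

By (\ref{eqn:morrey}) with $\rho=R/k$ and (\ref{eqn:upper}),
\begin{equation*}
\int_{B_R}e(v)+\abs{\nabla v}^6\,dy\leq CR\qquad\mbox{for all }R>0 .
\end{equation*}
Thus $v$ may be regarded as a biharmonic map on $\Real^3$ with $\int_{\Real^3}e(v)+\abs{\nabla v}^6<\infty$.

We now use a Pohozaev identity in $\Real^3$. In (\ref{eqn:domain}), take $V=\chi(y/R)y$, where $\chi$ equals $1$ on $B_1$ and is supported in $B_2$. On $B_R$ the integrand is $(4-3)e(v)$. Therefore
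\begin{equation*}
\int_{B_R}e(v)\leq C\int_{B_{2R}\setminus B_R}e(v)+R^{-1}\abs{\nabla v}\,e(v)^{1/2}\,dy .
\end{equation*}
Since $R^{-1}\norm{\nabla v}_{L^2(B_{2R})}\leq C\norm{\nabla v}_{L^6(\Real^3)}$, the right hand side tends to zero as $R\to\infty$. So $e(v)=0$. By (\ref{eqn:kato}), $\abs{\nabla v}$ is constant, and it vanishes because it is in $L^6$. This is a contradiction.
\end{proof}

Let $\mathcal S_k$ be the group of M\"obius transformations $\psi$ with $\omega_k\circ\psi=\omega_k$. A divergent sequence of M\"obius transformations has a subsequence that converges to a constant away from one point. Since $\omega_k$ is continuous on $S^4$ and is not constant, $\mathcal S_k$ is a compact Lie group.

Let $T$ be a maximal torus of $\mathcal S_k$ containing $G_k$. It is connected and commutes with $G_k$, so it fixes the two fixed points $0$ and $\infty$ of $G_k$. Being compact, it lies in $SO(4)$. The centralizer of $G_k$ in $SO(4)$ is $\mathbb T$. By Lemma \ref{lem:notorus}, $T=G_k$ for large $k$.

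If $\omega_{k'}=\phi\circ\omega_k\circ\psi$, then $\mathcal S_k$ and $\mathcal S_{k'}$ are conjugate in the M\"obius group, and so are their maximal tori $G_k$ and $G_{k'}$. The only nontrivial finite isotropy group of $G_k$ on $S^4$ has order $k$. Hence $k=k'$. This proves (c) and completes the proof of Theorem \ref{thm:main}.

\section{singular maps in dimension five}\label{sec:five}

In this section the energy is $H$, and we prove Theorem \ref{thm:five}. Regard $\omega^\lambda(x)=\omega_k(\lambda x)$, $\lambda>0$, as a map on the unit sphere $S^4\subset\Real^5$, with $0$ and $\infty$ at the poles $\pm e_5$. By the conformal covariance of the Paneitz operator $\triangle_{S^4}^2-2\triangle_{S^4}$, the vector $(\triangle_{S^4}^2-2\triangle_{S^4})\omega^\lambda$ is normal to $N$, and
\begin{equation}\label{eqn:paneitz}
H(\omega_k)=\int_{S^4}\abs{\triangle_{S^4}\omega^\lambda}^2+2\abs{\nabla\omega^\lambda}^2\leq\frac32\int_{S^4}\abs{\triangle_{S^4}\omega^\lambda}^2 .
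\end{equation}
The inequality uses that the first eigenvalue of $S^4$ is $4$.

Define $u^\lambda(x)=\omega^\lambda(x/\abs x)$ on $\Real^5$. Then
\begin{equation*}
\triangle^2u^\lambda=\abs x^{-4}(\triangle_{S^4}^2-2\triangle_{S^4})\omega^\lambda ,
\end{equation*}
so $u^\lambda$ is biharmonic away from the origin. It is discontinuous at the origin, and $\int_{B_1}\abs{\triangle u^\lambda}^2\geq\frac23H(\omega_k)\geq k/C$.

Since $\abs{\nabla^lu^\lambda}=O(\abs x^{-l})$, cutting off a test function in $B_\varepsilon$ changes the first variation by $O(\varepsilon)$. So $u^\lambda$ is a weakly biharmonic map in $W^{2,2}_{loc}$. For the same reason, $\delta u^\lambda(V)=0$ whenever $V(0)=0$. Hence
\begin{equation*}
\delta u^\lambda(V)=F(\lambda)\cdot V(0)
\end{equation*}
for a vector $F(\lambda)\in\Real^5$ that depends continuously on $\lambda$. This vector is fixed by $G_k$, so it is a multiple of $e_5$. We choose $\lambda$ by a balancing argument of the kind introduced by Hersch \cite{Hersch}.

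Take $V=\chi(\abs x)e_5$ in (\ref{eqn:domain}), where $\chi$ has compact support and equals $1$ near $0$. By homogeneity, $x^a\partial_{ab}u^\lambda=-\partial_bu^\lambda$. So
\begin{equation*}
F(\lambda)\cdot e_5=\int_{S^4}x_5\abs{\nabla^2u^\lambda}^2+O\left(\norm{\nabla u^\lambda}_{L^2(S^4)}\norm{\nabla^2u^\lambda}_{L^2(S^4)}\right).
\end{equation*}
By (\ref{eqn:paneitz}), the maps $\omega^\lambda$ are bounded in $W^{2,2}(S^4)$, and $\int_{S^4}\abs{\nabla^2u^\lambda}^2$ is bounded away from zero. As $\lambda\to0$, they converge smoothly to a constant away from one pole. Thus the error term tends to zero, and the measures $\abs{\nabla^2u^\lambda}^2$ concentrate at that pole. As $\lambda\to\infty$, the same happens at the opposite pole. So $F(\lambda)\cdot e_5$ changes sign and vanishes for some $\lambda$. The corresponding map $u^\lambda$ is stationary. Taking $k$ large proves Theorem \ref{thm:five}.

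\section{polyharmonic maps}\label{sec:poly}

We prove Theorem \ref{thm:poly} by going through Sections \ref{sec:inv}--\ref{sec:proof} with $\Real^{2m}=\Cx^m$, $e(u)=\abs{\nabla^mu}^2$ and $Q=0$. Constants may depend on $m$, and $k$ is large.

Two known facts replace Theorems \ref{thm:smooth} and \ref{thm:eps}; see \cite{GS,AY}. Weakly $m$-polyharmonic maps in $W^{m,2}$ on a domain in $\Real^{2m}$ are smooth. If the sum $\sum_{l=1}^m\norm{\nabla^lu}_{L^{2m/l}(B_1)}$ is small enough, all derivatives of such a map are bounded on $B_{1/4}$ by constants depending only on their order. By interpolation, the derivatives then tend to zero with this sum.

Let $G_k$ be the group of maps $(z_a)\mapsto(e^{i\theta_a}z_a)$ with
\begin{equation*}
k\theta_1=\theta_2+\dots+\theta_m\pmod{2\pi},
\end{equation*}
and let $R_\theta$ rotate $z_1$. As before, $R_{2\pi/k}\in G_k$, and $G_k$ and the $R_\theta$ generate the diagonal torus. Define
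\begin{equation*}
\cN(u,U)=\sum_{l=1}^m\int_U\abs x^{2(l-m)}\abs{\nabla^lu}^2dx,\qquad\mu_k(u)=\sup_{x\neq0}\sum_{l=1}^m\frac{\abs x^l\abs{\nabla^lu}}{k^l}.
\end{equation*}
The norm of $\cH$ is given by the first sum over $D_L$, with the term $l=0$ included.

\subsection{estimates and stability}
The group $G_k$ rotates any given coordinate by any prescribed angle. So the proof of Lemma \ref{lem:slice} applies, with $U_a=A\cap\set{\abs{z_a}>1/(4\sqrt m)}$ and slices of dimension $2m-1$. Applying the Sobolev inequality on a slice successively to $\abs{\nabla^{m-1}u},\dots,\abs{\nabla u}$, we get
\begin{equation*}
\norm{\nabla^lu}_{L^{p_l}(A)}\leq C\cN(u,A)^{1/2},\qquad p_l=\frac{4m-2}{2l-1},\quad 1\leq l\leq m .
\end{equation*}
We have $p_1>2m-1$, and $p_l>2m/l$ for $l<m$. Hence $\cH$ embeds compactly into $C^0$ and into $W^{l,2m/l}$ for $l<m$. Lemma \ref{lem:slice}(a) and H\"older's inequality give
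\begin{equation*}
\norm{\nabla^lu}_{L^{2m/l}(B_\rho(x_0))}\leq C(\rho\,\cN(u,A))^{1/2}.
\end{equation*}
So (\ref{eqn:point}) holds with a right hand side that is bounded and tends to zero with $\rho\,\cN$, which is all that we used.

In Lemma \ref{lem:hardy}, take $g=\abs x^l\abs{\nabla^lu}$ and use $\abs{\partial_tg-lg}\leq\abs x^{l+1}\abs{\nabla^{l+1}u}$. This gives $\cN\leq m\,\cE$. The proof of Lemma \ref{lem:ps} is unchanged, because $(I-P(u))\nabla^mu$ is a sum of products of lower derivatives of total order $m$, with smooth coefficients.

We have $\abs{\nabla^l(Zv)}\leq\abs x\abs{\nabla^{l+1}v}+l\abs{\nabla^lv}$. So for $k\geq2m$ and $\bar v=0$, Wirtinger's inequality gives
\begin{equation*}
\sum_{l=0}^m\int\kappa^{2(m-l)}\abs{\nabla^lv}^2\leq C\int\abs{\nabla^mv}^2 .
\end{equation*}
If $\mu_k(u)\leq\eta_0\leq1$, the term $\int\nabla^mu\cdot\nabla^mb$ in the Hessian is bounded by $C\eta_0$ times the left hand side. Lemmas \ref{lem:stable} and \ref{lem:retract} follow as before.

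\subsection{the family and the limit}
Where $z_1\neq0$, put $\zeta_a=kz_a/\abs{z_1}$ for $a\geq2$, and
\begin{equation*}
w=\left(\abs{\zeta_3}^2-\abs{\zeta_2}^2,\dots,\abs{\zeta_m}^2-\abs{\zeta_2}^2,\ \Big(\frac{\bar z_1}{\abs{z_1}}\Big)^k\zeta_2\cdots\zeta_m\right)\in\Real^{m-2}\times\Cx .
\end{equation*}
This map is invariant, and it is proper as a function of $\zeta$. The differences and the modulus of the product determine all the $\abs{\zeta_a}$, and the product then determines the orbit. Thus $w$ induces a homeomorphism from the part $\set{z_1\neq0}$ of $S^{2m-1}/G_k$ onto $\Real^m$. The part $\set{z_1=0}$ is a simplex, and collapsing it is a homotopy equivalence $S^{2m-1}/G_k\to S^m$. The quotient of $S^{2m-1}$ by the diagonal torus is also a simplex, hence contractible.

Choose $f$ on $\Real^j=\Real^d\times\Real\times\Real^m$, with $d=j-m-1$, and set $\gamma(\xi)=f(\xi,kt,w)$. The topological part of Lemma \ref{lem:family} holds with $S^m$ in place of $S^2$. The map $\gamma(\xi)$ equals $y_0$ outside a set of volume at most $Ck^{1-2m}$, on which $\abs{\nabla^m\gamma(\xi)}\leq Ck^m$. So $\cE\circ\gamma\leq C_0k$, and Theorem \ref{thm:periodic} follows.

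Letting $L\to\infty$ as in Section \ref{sec:proof}, we obtain a polyharmonic map $\omega$ on $\Real^{2m}\setminus\set0$ with $k/C\leq\cE(\omega,\Real^{2m})\leq C_0k$ and $\cN(\omega,\Real^{2m})<\infty$. In particular, $\omega\in W^{m,2}(B_1)$. Let $\chi_\varepsilon$ be a standard cut-off function supported in $B_\varepsilon$, and let $\varphi$ be a test function. Then $\nabla^m(\chi_\varepsilon P(\omega)\varphi)$ is bounded in $L^2$, while $\norm{\nabla^m\omega}_{L^2(B_\varepsilon)}\to0$. Hence $\omega$ is a weak solution across the origin, and it is smooth there. The equation $\triangle^m\omega\perp T_\omega N$ and the finiteness of $\cN$ are preserved by the inversion $x\mapsto x/\abs x^2$. So $\omega$ is smooth at infinity as well. This proves Theorem \ref{thm:poly}.

\end{document}
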